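\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}

\title[Optimal wave asymptotics]{Optimal wave asymptotics for waveguides and manifolds with infinite cylindrical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study waves on waveguides and manifolds with infinite cylindrical ends whose cut-off resolvent is polynomially bounded at high energies. Christiansen and Datchev gave a long time expansion on compact sets with remainder $O(t^{-1})$, and a complete expansion when the thresholds obey a spacing condition. With no hypothesis on the thresholds, we find the terms of order $t^{-3/2}$ and bound the remainder by $O(t^{-2})$.

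This rate cannot be improved, and the complete expansion is false, for a generic star-shaped planar waveguide with two ends. In the black box setting we show that the spacing condition is necessary and sufficient for going further, and that our loss of derivatives is optimal for every growth rate of the resolvent.
\end{abstract}
\maketitle

\section{Introduction}

The behavior of a wave on a compact set at large times is governed by the singularities of the resolvent on the spectrum, as long as the resolvent does not grow too quickly at high energies. In obstacle scattering the continuous spectrum has a single threshold. On a manifold or waveguide $X$ which is a cylinder $(0,\infty)\times Y$ outside a compact set, every eigenvalue of $-\Delta_Y$ is a threshold, and each threshold leaves an oscillating tail. Distinct thresholds can be extremely close together, and in this paper we determine how this affects the asymptotics.

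Let $u$ solve
\begin{equation}\label{e:wave}
(\partial_t^2+H)u=0,\qquad u(0)=f_1,\quad \partial_tu(0)=f_2,
\end{equation}
where for now $H=-\Delta$, with Dirichlet conditions if $X$ is a waveguide. Write $R(\lambda)=(H-(\lambda+i0)^2)^{-1}$. Our standing hypothesis is that there are $N\ge0$ and $\lambda_0\ge1$ such that, for each compactly supported cut-off $\chi$,
\begin{equation}\label{e:hyp}
\|\chi R(\lambda)\chi\|\le C\lambda^N,\qquad \lambda\ge\lambda_0 .
\end{equation}
This holds with $N=0$ for the mildly trapping manifolds of \cite[Theorem 1.1]{CD1}, and with $N=1$ for the waveguides of \cite[Theorems 1--4]{CD3}. These include all the examples in \cite[Section 1.2]{CD2}.

Let $\nu_1<\nu_2<\cdots$ be the square roots of the distinct positive eigenvalues of $-\Delta_Y$. Christiansen and Datchev \cite[Theorems 1.1 and 3.2]{CD2} proved that, on compact sets,
\[
u=u_e+u_{thr}+O(t^{-1}).
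\]
Here $u_e$ is the projection of $u$ onto the eigenfunctions, and $u_{thr}$, recalled in \eqref{e:uthr}, consists of terms of order $1$ and $t^{-1/2}$ due to threshold resonances. Under the spacing condition
\begin{equation}\label{e:spacing}
\nu_{l+1}-\nu_l\ge c_Y\nu_l^{-N_Y}\quad\text{when }\nu_l\ge1,\qquad\text{for some }c_Y,N_Y>0,
\end{equation}
they obtained a complete expansion \cite[Theorems 1.2 and 4.1]{CD2}: for smooth data and every $k_0$,
\begin{equation}\label{e:complete}
\chi u=\chi(u_e+u_{thr})+\sum_{k=1}^{k_0-1}t^{-1/2-k}\sum_{l,\pm}e^{\pm it\nu_l}\chi b_{l,k,\pm}+O(t^{-k_0}),\qquad \sum_{l,\pm}\|\chi b_{l,k,\pm}\|<\infty .
\end{equation}
Condition \eqref{e:spacing} can fail when $Y$ is a pair of intervals, and it is hard to check for a general cross section. We show that without it \eqref{e:complete} survives for $k_0=2$, and no further.

\subsection{Two nearby thresholds}\label{s:model}
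A simple computation suggests this answer. Near two thresholds $\nu$ and $\nu+\delta$, the resolvent is a power series in
\begin{equation}\label{e:twotau}
\tau=(\lambda^2-\nu^2)^{1/2},\qquad \tau'=(\lambda^2-(\nu+\delta)^2)^{1/2}.
\end{equation}
The linear terms give tails of order $t^{-3/2}$, whatever the value of $\delta$. The term $\tau\tau'$ is modeled by the Bessel function identity
\[
\int_\nu^{\nu+\delta}e^{-it\lambda}\sqrt{(\lambda-\nu)(\nu+\delta-\lambda)}\,d\lambda=\frac{\pi\delta}{2t}\,e^{-it(\nu+\delta/2)}J_1(\delta t/2).
\]
As $t\to\infty$, the coefficient of $t^{-3/2-k}$ here has size $\delta^{1/2-k}$, which is bounded in $\delta$ only for $k=0$. After the first term is subtracted, what is left has size $t^{-2}$ at times $t\approx1/\delta$.

\subsection{Asymptotics with no condition on the thresholds}
Below, $H^s$ is the domain of $(1-\Delta)^{s/2}$.

\begin{thm}\label{t:intro}
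Suppose \eqref{e:hyp} holds and $f_1,f_2\in C_c^\infty(X)$. Then
\begin{equation}\label{e:dec}
u=u_e+u_{thr}+u_{tail}+u_r,\qquad u_{tail}(t)=t^{-3/2}\sum_{l,\pm}e^{\pm it\nu_l}b_{l,\pm}.
\end{equation}
The terms $u_e$ and $u_{thr}$ are finite sums. The series converges in $L^2$ on compact sets, uniformly in $t$. For every cut-off $\chi$,
\[
\|\chi u_r(t)\|_{L^2}\le Ct^{-2}\big(\|f_1\|_{H^{4N+2}}+\|f_2\|_{H^{4N+1}}\big),\qquad t\ge1,
\]
where $C$ depends on the data only through their supports.
\end{thm}

This is a special case of Theorem \ref{t:main}, which treats the black box operators of \cite{CD2} and gives a formula for $b_{l,\pm}$ at high energies. It needs neither \eqref{e:spacing} nor the weak Weyl law assumed in \cite[Theorem 3.2]{CD2}. Conversely, Proposition \ref{p:converse} shows that the conclusion forces a bound of the form \eqref{e:hyp}.

\subsection{Optimality of the expansion}
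For each fixed choice of data the remainder is $o(t^{-2})$; see Remark \ref{r:little}. No rate can be attached to this statement. Let $\W$ be the set of nonconstant $h\in C^\infty(\R;\R)$ such that
\[
h(0)=1,\qquad xh'(x)\ge0,\qquad h'(x)=0\ \text{ for }|x|\ge1 .
\]
With the $C^\infty$ topology, $\W$ is a Baire space. The waveguides $X_h=\{(x,y):0<y<h(x)\}$ are among those covered by \cite[Theorem 1.1]{CD2}. By \cite[Theorems 3 and 7]{CD3} they satisfy \eqref{e:hyp}, and they have no eigenvalues and no resonances on the real axis. Fix a closed disc $K\subset(-1,1)\times(0,1)$.

\begin{thm}\label{t:generic}
Let $\omega\colon[1,\infty)\to(0,1]$ be continuous and tend to $0$. For every $h$ in a residual subset of $\W$ there is $f_2\in C_c^\infty(X_h)$ such that, with $f_1=0$,
\[
\limsup_{t\to\infty}\frac{t^2}{\omega(t)}\|u_r(t)\|_{L^2(K)}=\infty .
\]
In particular, \eqref{e:complete} with $k_0=3$ is false for a residual set of these waveguides.
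\end{thm}

For black box operators, where $-\Delta_Y$ is replaced by an abstract operator $H_Y$, there is an exact dichotomy.

\begin{thm}\label{t:dich}
Let $H_Y\ge0$ have compact resolvent. Consider all black box operators with cross section $H_Y$ which satisfy \eqref{e:hyp}, and all smooth compactly supported data. The following are equivalent.
\begin{enumerate}
\item[(i)] The spacing condition \eqref{e:spacing} holds.
\item[(ii)] The complete expansion \eqref{e:complete} always holds.
\item[(iii)] One always has $\|\chi u_r(t)\|=O(t^{-2-\epsilon})$ for some $\epsilon>0$, which may depend on the operator, the data and $\chi$.
\end{enumerate}
\end{thm}

Finally, Theorem \ref{t:loss} shows that the exponent $4N+2$ is optimal for every $N\ge0$. For $N=0$ the example is a half cylinder. The examples for $N>0$, and those in Theorem \ref{t:dich}, are black boxes with nonlocal boundary conditions, so a particular geometry may do better. Operators with infinitely many eigenvalues or threshold resonances violate \eqref{e:hyp} and are not treated here.

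The closest earlier results are those of \cite{CD2}, applied to waveguides in \cite[Theorems 5 and 6]{CD3}; the implication (i)$\Rightarrow$(ii) above is theirs. Those papers also describe the older literature. For resolvent expansions at a single embedded threshold see \cite{RT}, and for wave expansions governed by a threshold at zero see \cite{CDY}.

The proofs in \cite{CD2} treat the thresholds one at a time. We treat them all together, as a single operator, and stay on the real axis. Our identity \eqref{e:id} is a boundary version of an identity of Vodev \cite{V} used in \cite{CD1,CD2}. We solve it by the local argument behind Wiener's lemma. Operator-valued Wiener theorems were applied to dispersive estimates in \cite{BG}, and the way the leading tail passes through a convolution is familiar from \cite{CNW}. The sharp loss of derivatives comes from Kato's smoothing theory \cite{K}, much as Plancherel's theorem gives sharp rates in \cite{BT}. The example in Section \ref{s:loss} combines Howland's device of making time a coordinate \cite{H} with the expanding bound states of Berry and Klein \cite{BK}.

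\subsection{Notation}
The operators $H$ and $H_Y$, the spaces $\HH^s$, and $\sigma_j,\phi_j,\tau_j,\Phi_j$ are introduced in Section \ref{s:bb}. The operators $J,G,V,\Pi_j$ and the states $\Psi_j$ are introduced in Section \ref{s:G}. The transform $\check F$ and the norm $\|\cdot\|_\A$ are defined in the Appendix. We write $(g\otimes g')f=\langle f,g'\rangle g$. The function $t_+^{-1/2}$ vanishes for $t<0$. Constants $C$ may differ from one occurrence to the next.

\section{Black box scattering on cylinders}

\subsection{Black box operators}\label{s:bb}
We use the setting of \cite[Section 2.1]{CD2}. The operator $H$ is self-adjoint and bounded below on $\HH=\HH_0\oplus L^2((0,\infty)_r;\HH_Y)$, and the $\HH_0$ component of $(H+i)^{-1}$ is compact. On $r>0$ it acts as $-\partial_r^2+H_Y$, and its domain contains every element of the maximal domain of this expression which vanishes near $r=0$. Here $H_Y\ge0$ has compact resolvent, with orthonormal eigenbasis $H_Y\phi_j=\sigma_j^2\phi_j$, $\sigma_j\ge0$. The $\nu_l$ are the distinct positive $\sigma_j$. A cut-off is a function $\chi\in C_c^\infty([0,\infty);[0,1])$ equal to $1$ near $0$; it acts as the identity on $\HH_0$.

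Fix $M_0$ with $H+M_0\ge1$. Put $\Lambda=(H+M_0)^{1/2}$ and $\|f\|_s=\|\Lambda^sf\|$, and let $\HH^s$ be the domain of $\Lambda^s$. Smooth data are those in $\bigcap_s\HH^s$. The interior elliptic estimates for $-\partial_r^2+\sigma_j^2$ are uniform in $j$. Hence, on compact subintervals of $r>0$, the norm $\|\cdot\|_s$ is locally equivalent to the Sobolev norm of the product cylinder; this is direct for even $s$ and follows by interpolation for $s\ge0$. Consequently, for $s\ge0$ and $a>0$,
\begin{equation}\label{e:reg}
\|\chi v\|_s\le C\|v\|_s,\qquad \|[\partial_r^2,\chi]v\|_s\le C\|v\|_{s+1},\qquad \|v(a)\|_{\HH_Y}^2\le C\|v\|\|v\|_1 .
\end{equation}

For $\Im\lambda>0$ let $\tau_j(\lambda)=(\lambda^2-\sigma_j^2)^{1/2}$ with $\Im\tau_j>0$, and let $\tau(\lambda)$ be the diagonal operator on $\HH_Y$ with these entries. Values at real $\lambda$ are limits from above. We quote three facts.

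\emph{Continuation} \cite[Sections 2.2--2.5]{CD2}. Near a real point, $\chi R(\lambda)\chi$ is meromorphic in $\lambda$, or in $\tau_j$ if the point is $\pm\sigma_j$. Its real poles come from eigenvalues and threshold resonances. The eigenvalues have finite multiplicity and no finite accumulation point. For $\Im\lambda>0$, the generalized eigenfunction $\Phi_j(\lambda)$ is the solution of $(H-\lambda^2)\Phi_j=0$ which differs from $e^{-i\tau_jr}\phi_j$ by an element of $\HH$. It is continuous at $\pm\sigma_j$, and $\sigma_j$ is a threshold resonance if $\Phi_j(\sigma_j)\ne0$. Put
\begin{multline}\label{e:uthr}
u_{thr}(t)=\frac14\sum_{\sigma_j=0}\Phi_j(0)\langle f_2,\Phi_j(0)\rangle\\
+\frac1{2\sqrt{2\pi t}}\sum_{\sigma_j>0}\Phi_j(\sigma_j)\big\langle\sigma_j^{1/2}\cos(\sigma_jt+\tfrac\pi4)f_1+\sigma_j^{-1/2}\sin(\sigma_jt+\tfrac\pi4)f_2,\Phi_j(\sigma_j)\big\rangle .
\end{multline}

\emph{Bounded energies} \cite[Proposition 4.2 and its proof, and Section 3.4]{CD2}. Let $\psi\in C_c^\infty(\R;\R)$, and let $f_1,f_2\in\HH$ be supported in $r\le r_1$. Then $\psi(H)u$ has an expansion \eqref{e:complete} for every $k_0$. Only thresholds with $\nu_l^2\in\operatorname{supp}\psi$ occur, $u_e$ is replaced by $\psi(H)u_e$, and the $j$th term of \eqref{e:uthr} is multiplied by $\psi(\sigma_j^2)$. The coefficients and the constant in the remainder are bounded by $C(\|f_1\|+\|f_2\|)$.

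\emph{Spaced thresholds} \cite[Theorem 4.1 and the comment after it]{CD2}. If \eqref{e:hyp} and \eqref{e:spacing} hold, then \eqref{e:complete} holds for smooth compactly supported data.

The coefficients in all these expansions are unique, because an almost periodic function which tends to $0$ vanishes identically.

\subsection{The resolvent and its trace}\label{s:G}
Fix $a>0$, and let $\HH_a\subset\HH$ consist of the elements supported in $r\le a$. Define
\[
J\colon\HH^1\to\HH_a\oplus\HH_Y,\quad Jv=(\one_{r\le a}v,\,v(a)),\qquad G(\lambda)=JR(\lambda)J^*,\qquad V(\lambda)=\lambda^2\oplus i\tau(\lambda).
\]
We regard $\HH_a$ and $\HH_Y$ as subspaces of their direct sum, and write $\Pi_j=\phi_j\otimes\phi_j$. When $\lambda,\lambda'$ lie in the closed first quadrant, so do $\tau_j(\lambda),\tau_j(\lambda')$. Therefore $\|\tau(\lambda)-\tau(\lambda')\|\le|\lambda^2-\lambda'^2|^{1/2}$.

\begin{lemma}\label{l:G}
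Let $\chi$ be any cut-off. Then $G$ extends continuously in norm to each real $\lambda$ which is not a pole of $\chi R\chi$, and $\|G(\lambda)\|\le C(1+\|\chi R(\lambda)\chi\|)$. Moreover,
\begin{equation}\label{e:id}
G(\lambda)-G(\lambda')=G(\lambda)\big(V(\lambda)-V(\lambda')\big)G(\lambda').
\end{equation}
\end{lemma}

In particular, it is enough to assume \eqref{e:hyp} for one cut-off.

\begin{proof}
Let $R_0(\lambda)$ be the Dirichlet resolvent on the half cylinder, extended by zero on $\HH_0$. Its kernel in the $j$th mode is $\frac12\int_{|r-r'|}^{r+r'}e^{i\tau_js}ds$. For bounded $r,r'$, this kernel and its first derivatives are bounded, and continuous in $\lambda$, uniformly in $j$.

Take a cut-off $\chi_1$ supported in $r<a$ with $\chi\chi_1=\chi_1$, and put $L(\lambda)=\chi_1-[\partial_r^2,\chi_1]R_0(\lambda)$. Then $R=(1-\chi_1)R_0+RL$. Combining this with its adjoint gives
\[
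R=(1-\chi_1)R_0+R_0(1-\chi_1)L+L(-\bar\lambda)^*\chi R\chi\,L .
\]
The operators $JR_0J^*$, $JR_0\chi$ and $LJ^*$ are uniformly bounded and continuous up to the real axis. This proves the first assertions.

For \eqref{e:id}, let $\Im\lambda,\Im\lambda'>0$, $v=R(\lambda')J^*k$ and $w=R(\lambda)^*J^*k'$. The resolvent identity gives $\langle(G(\lambda)-G(\lambda'))k,k'\rangle=(\lambda^2-\lambda'^2)\langle v,w\rangle$. On $r>a$ the components $v_j,w_j$ are decaying exponentials, and so
\[
(\lambda^2-\lambda'^2)\int_a^\infty v_j\bar w_j\,dr=\frac{i(\lambda^2-\lambda'^2)}{\tau_j(\lambda)+\tau_j(\lambda')}\,v_j(a)\overline{w_j(a)}=i\big(\tau_j(\lambda)-\tau_j(\lambda')\big)v_j(a)\overline{w_j(a)} .
\]
Sum over $j$ and pass to the real axis by continuity.
\end{proof}

Put $\Psi_j(\lambda)=i\Phi_j(\lambda)/2\tau_j(\lambda)$. For $\Im\lambda>0$,
\[
R(\lambda)J^*\phi_j=e^{i\tau_ja}\Big(\Psi_j(\lambda)-\frac i{2\tau_j}\one_{r>a}\big(e^{-i\tau_jr}-e^{i\tau_j(r-2a)}\big)\phi_j\Big).
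\]
Indeed, the right side lies in $\HH$, solves the equation away from $r=a$, and is continuous at $a$, where its derivative jumps by $-\phi_j$. Hence, under \eqref{e:hyp} and for $\sigma_j\ge\lambda_0$, the limits $\Psi_j(\pm\sigma_j)$ exist on compact sets, $\Phi_j(\sigma_j)=0$, and
\begin{equation}\label{e:Psi}
\langle G(\sigma_j)f,\phi_j\rangle=\langle f,\Psi_j(-\sigma_j)\rangle,\qquad \langle G(\sigma_j)\phi_j,g\rangle=\langle\Psi_j(\sigma_j),g\rangle,\qquad f,g\in\HH_a .
\end{equation}

\subsection{A smoothing estimate}
Kato's theorem (\cite{K}, \cite[Theorem XIII.25]{RS}) says that if an $H$-bounded operator $A$ satisfies $\|A\one_I(H)\|^2\le M|I|$ for all intervals $I$, then
\begin{equation}\label{e:kato}
\int_\R\|Ae^{-itH}f\|^2dt+\sup_{\epsilon\ne0}\int_\R\|A(H-z-i\epsilon)^{-1}f\|^2dz\le CM\|f\|^2,
\end{equation}
with an absolute constant $C$. In Sections 2 and 3, $\mu$ ranges over the numbers $2^k\lambda_0$ with $k\ge3$.

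\begin{lemma}\label{l:smooth}
Assume \eqref{e:hyp}. For $f\in\HH_a$ put
\[
p_\mu(f)^2=\mu^{-1}\|f\|^2+\mu^{1-N}\int_{\mu/4}^{4\mu}\big(\|G(\lambda)f\|^2+\|G(\lambda)^*f\|^2\big)d\lambda .
\]
Then $\sum_\mu p_\mu(f)^2\le C\|f\|^2$.
\end{lemma}

\begin{proof}
Let $E_\mu=\one_{[\mu^2/64,\,64\mu^2]}(H)$. By Stone's formula and Lemma \ref{l:G}, \eqref{e:kato} applies to $A=JE_\mu$ with $M=C\mu^N$. For $z\in[\mu^2/16,16\mu^2]$, the vector $v=(H-z-i\epsilon)^{-1}(1-E_\mu)f$ obeys $\|v\|\le C\mu^{-2}\|f\|$ and $\|v\|_1\le C\mu^{-1}\|f\|$. So $\|Jv\|^2\le C\mu^{-3}\|f\|^2$ by \eqref{e:reg}. Letting $\epsilon\to\pm0$ and substituting $z=\lambda^2$ gives $p_\mu(f)^2\le C\|E_\mu f\|^2+C\mu^{-1}\|f\|^2$, which we sum.
\end{proof}

\subsection{Robin conditions}
Let $B$ be bounded and self-adjoint on $\HH_Y$. Then $-\partial_r^2+H_Y$, with the boundary condition $\partial_rv(0)=Bv(0)$, is a black box operator $H_B$ with $\HH_0=0$. Its resolvent is
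\begin{equation}\label{e:robin}
R(\lambda)f=R_0(\lambda)f+e^{i\tau r}(B-i\tau)^{-1}\int_0^\infty e^{i\tau r'}f(r')\,dr' .
\end{equation}
Thus $\|\chi R(\lambda)\chi\|\le C(1+\|(B-i\tau(\lambda))^{-1}\|)$. If the right side is finite for all real $\lambda^2$, then $H_B$ has no eigenvalues or threshold resonances.

\section{Wave expansions with remainder $O(t^{-2})$}

\subsection{Statement of Theorem \ref{t:main}}

\begin{thm}\label{t:main}
Let $H$ be a black box operator satisfying \eqref{e:hyp}. Let $3/2\le\kappa\le2$, and put $s=\kappa(2N+1)$ and $s_0=\frac32(2N+1)$. Let $f_1\in\HH^s$ and $f_2\in\HH^{s-1}$ be supported in $r\le r_1$, and let $\chi$ be a cut-off. Then the solution of \eqref{e:wave} has the form \eqref{e:dec}, where $u_e$ and $u_{thr}$ are finite sums and
\begin{gather}
\|\chi u_r(t)\|\le Ct^{-\kappa}\big(\|f_1\|_s+\|f_2\|_{s-1}\big),\qquad t\ge1,\label{e:rem}\\
\sum_{l,\pm}|\langle\chi b_{l,\pm},g\rangle|\le C\|g\|\big(\|f_1\|_{s_0}+\|f_2\|_{s_0-1}\big),\qquad g\in\HH.\label{e:coef}
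\end{gather}
The series $\sum_{l,\pm}e^{\pm it\nu_l}\chi b_{l,\pm}$ converges in $\HH$, uniformly in $t$. For $\nu_l\ge8\lambda_0$,
\begin{equation}\label{e:b}
b_{l,\pm}=\frac{e^{\pm3\pi i/4}\nu_l^{3/2}}{\sqrt{2\pi}}\sum_{\sigma_j=\nu_l}\Psi_j(\mp\nu_l)\big\langle f_1\mp i\nu_l^{-1}f_2,\Psi_j(\pm\nu_l)\big\rangle .
\end{equation}
\end{thm}

Theorem \ref{t:intro} is the case $\kappa=2$. The case $\kappa=3/2$ gives $\chi(u-u_e-u_{thr})=O(t^{-3/2})$ with a loss of $3N+\frac32$ derivatives. For smooth data, the theorem applies also to $\partial_tu$ and $H^ku$, so the same rates hold in the local energy norm and in higher norms.

\subsection{Reduction to Proposition \ref{p:dyadic}}
Call $\beta\in C_c^\infty((\mu/2,2\mu))$ a \emph{symbol at frequency $\mu$} if $|\beta^{(k)}|\le C_k\mu^{-k}$ for all $k$. Put $T_\mu=\mu^{2N+1}$ and
\[
P_\beta^\pm(t)=\sqrt{2/\pi}\;e^{\pm3\pi i/4}\sum_j\beta(\sigma_j)\sigma_j^{3/2}e^{\pm it\sigma_j}\,\Psi_j(\mp\sigma_j)\otimes\Psi_j(\pm\sigma_j).
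\]

\begin{prop}\label{p:dyadic}
Assume \eqref{e:hyp}. For $f,g\in\HH_a$, $3/2\le\kappa\le2$ and $t\ge1$,
\begin{gather}
\sum_j|\beta(\sigma_j)|\sigma_j^{3/2}\big|\langle f,\Psi_j(\pm\sigma_j)\rangle\langle\Psi_j(\mp\sigma_j),g\rangle\big|\le CT_\mu^{3/2}p_\mu(f)p_\mu(g),\label{e:dy1}\\
\big|\big\langle\big(\beta(\sqrt H)e^{\pm it\sqrt H}-t^{-3/2}P_\beta^\pm(t)\big)f,g\big\rangle\big|\le C(T_\mu/t)^\kappa p_\mu(f)p_\mu(g).\label{e:dy2}
\end{gather}
The constant is independent of $\mu$, and depends on $\beta$ only through finitely many $C_k$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take a cut-off $\chi_2$ equal to $1$ on $[0,r_1]$, and take $a$ so that $\chi$ and $\chi_2$ are supported in $r<a$. Choose a dyadic partition $1=\psi(H)+\sum_\mu\beta_\mu(\sqrt H)$, where $\beta_\mu(\lambda)=\beta_0(\lambda/\mu)$ with $\beta_0\in C_c^\infty((1/2,2))$, and $\psi\in C_c^\infty(\R)$ equals $1$ on the part of the spectrum below $16\lambda_0^2$.

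By \eqref{e:hyp}, all eigenvalues and squared threshold resonances lie below $\lambda_0^2$, so there are finitely many. The expansion at bounded energies, with $k_0=2$, shows that $\psi(H)u$ is the sum of $u_e+u_{thr}$, finitely many terms of order $t^{-3/2}$, and an admissible remainder. The other pieces are
\[
\beta_\mu(\sqrt H)u=\frac12\sum_\pm e^{\pm it\sqrt H}\beta_\mu(\sqrt H)\big(f_1\mp iH^{-1/2}f_2\big).
\]
Proposition \ref{p:dyadic}, with the symbols $\beta_\mu$ and $\mu\lambda^{-1}\beta_\mu$, gives their terms of order $t^{-3/2}$. These add up to \eqref{e:b}.

To sum the estimates we use the regularity of the data. Let $f\in\HH^\sigma$ be supported in $r\le r_1$, with $0<\sigma<2n$ and $n$ an integer. Write $f=f'+f''$, where $f'=\chi_2\one_{\Lambda>\mu}f$ and $f''=\chi_2\one_{\Lambda\le\mu}f$. Apply the proposition to $f'$ with the symbol $\beta$, and to $\mu^{-2n}\Lambda^{2n}f''\in\HH_a$ with the symbol $\mu^{2n}(\lambda^2+M_0)^{-n}\beta$. The main terms recombine, because $H\Psi_j(\pm\sigma_j)=\sigma_j^2\Psi_j(\pm\sigma_j)$. By Lemma \ref{l:smooth} and \eqref{e:reg}, we may therefore replace $p_\mu(f)$ in \eqref{e:dy1} and \eqref{e:dy2} by
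\[
k_\mu(f)=\|\one_{\Lambda>\mu}f\|+\mu^{-2n}\|\one_{\Lambda\le\mu}f\|_{2n}.
\]
The spectral theorem and summation of geometric series give $\sum_\mu\mu^{2\sigma}k_\mu(f)^2\le C\|f\|_\sigma^2$.

Now $T_\mu^\kappa=\mu^s$. So the remainder of the $\mu$th piece, paired with $\chi g$, is at most
\begin{equation}\label{e:piece}
Ct^{-\kappa}\big(\mu^sk_\mu(f_1)+\mu^{s-1}k_\mu(f_2)\big)p_\mu(\chi g).
\end{equation}
The Cauchy--Schwarz inequality and Lemma \ref{l:smooth} give \eqref{e:rem}. In the same way \eqref{e:dy1} gives \eqref{e:coef}. The tails of these sums over $\mu$ tend to zero uniformly for $\|g\|\le1$, which gives the convergence in $\HH$.
\end{proof}

\begin{rmk}\label{r:little}
For fixed data with $\kappa=2$, we have $\|\chi u_r(t)\|=o(t^{-2})$. Indeed, by \eqref{e:piece} the frequencies $\mu\ge\mu_1$ contribute at most $\epsilon t^{-2}$ once $\mu_1$ is large. The remaining frequencies contribute $O(t^{-5/2})$, by the expansion at bounded energies with $k_0=3$.
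\end{rmk}

\subsection{Proof of Proposition \ref{p:dyadic}}
We cut the frequency axis into windows of length about $1/T_\mu$. With $\epsilon>0$ a small constant, fixed in the next lemma, put
\[
\eta=\epsilon\mu^{-N},\qquad\delta=\eta^2/\mu=\epsilon^2/T_\mu .
\]
Let $\lambda_m=m\delta$ range over the multiples of $\delta$ in $[\mu/3,3\mu]$, and write $G_m=G(\lambda_m)$. In the $m$th window we use the coordinates
\[
\lambda=\lambda_m+\delta x,\qquad\sigma_j=\lambda_m+\delta x_j .
\]
If $|x_j|\le4$, then
\begin{equation}\label{e:near}
\tau_j=\eta\,(x-x_j+i0)^{1/2}q_j(x),\qquad q_j=\big((\lambda+\sigma_j)/\mu\big)^{1/2},
\end{equation}
and $q_j^{\pm1}$ are uniformly bounded in $C^\infty([-2,2])$. If $|x_j|>4$, then $\partial_x\tau_j=\delta\lambda/\tau_j$ is holomorphic and $O(\eta)$ on the disc $|x|<3$, since $|\tau_j|\ge\eta/C$ there. By the Cauchy estimates,
\begin{equation}\label{e:far}
\partial_x\lambda^2\ \text{ and }\ \partial_x\tau_j,\ |x_j|>4,\quad\text{are uniformly $O(\eta)$ in }C^\infty([-2,2]).
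\end{equation}

\begin{lemma}\label{l:window}
If $\epsilon$ is small enough, there are operator-valued functions $Q,\tilde Q$ of $x$, with $\|Q\|_\A+\|\tilde Q\|_\A\le C$ uniformly in $m$ and $\mu$, such that
\[
G(\lambda)=Q(x)G_m=G_m\tilde Q(x),\qquad|x|\le1 .
\]
Moreover, for $f,g\in\HH_a$,
\begin{equation}\label{e:sumwin}
\sum_m\|G_mf\|\|G_m^*g\|\le C\mu^{3N}p_\mu(f)p_\mu(g).
\end{equation}
\end{lemma}

\begin{proof}
Take $\varphi_1\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and put $D(x)=\varphi_1(x)(V(\lambda)-V(\lambda_m))$. By \eqref{e:near}, \eqref{e:far} and Lemma \ref{l:ft}, each diagonal entry of $D$ has $\A$ norm $O(\eta)$. Since $D$ is diagonal, $\|D\|_\A\le C\eta$, \emph{however many thresholds lie in the window}. Hence $\|G_mD\|_\A+\|DG_m\|_\A\le C\epsilon$, with $C$ independent of $\epsilon$. For small $\epsilon$ the series
\[
Q=\varphi_1\sum_{n\ge0}(G_mD)^n,\qquad\tilde Q=\varphi_1\sum_{n\ge0}(DG_m)^n
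\]
converge in $\A$. For $|x|\le1$, the identity \eqref{e:id} reads
\[
G_m=(I-G_mD)G(\lambda)=G(\lambda)(I-DG_m),
\]
which gives the factorizations. It also gives $\|G_mf\|\le C\|G(\lambda)f\|$ and $\|G_m^*g\|\le C\|G(\lambda)^*g\|$. Averaging over the windows, $\sum_m\|G_mf\|^2\le C\delta^{-1}\mu^{N-1}p_\mu(f)^2$, and likewise for $g$. This proves \eqref{e:sumwin}.
\end{proof}

\begin{proof}[Proof of \eqref{e:dy1}]
For $|x_j|\le1$ we have $\langle G(\sigma_j)f,\phi_j\rangle=\int e^{itx_j}\langle\check Q(t)G_mf,\phi_j\rangle dt$. The inequalities of Minkowski and Bessel give
\[
\Big(\sum_{|x_j|\le1}|\langle G(\sigma_j)f,\phi_j\rangle|^2\Big)^{1/2}\le\int\|\check Q(t)G_mf\|\,dt\le C\|G_mf\| .
\]
In the same way, the $\ell^2$ norm of the numbers $\langle G(\sigma_j)\phi_j,g\rangle$ is at most $C\|G_m^*g\|$. Now use \eqref{e:Psi}, \eqref{e:sumwin} and $\mu^{3/2+3N}=T_\mu^{3/2}$. The other sign follows by exchanging $f$ and $g$.
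\end{proof}

\begin{proof}[Proof of \eqref{e:dy2}]
Abbreviate $p=p_\mu(f)p_\mu(g)$. By \eqref{e:id}, $\partial_\lambda G=G(\partial_\lambda V)G$ away from the thresholds. This derivative is locally integrable and $G$ is continuous, so $G$ is absolutely continuous. We first evaluate
\[
I_\beta(t)=\int e^{-it\lambda}\beta(\lambda)\langle\partial_\lambda G(\lambda)f,g\rangle\,d\lambda,\qquad t\in\R\setminus\{0\}.
\]
Take $\varphi\in C_c^\infty((-1,1))$ whose integer translates sum to $1$. In the $m$th window put $W(x)=\varphi(x)\beta(\lambda)\partial_xV$. By Lemma \ref{l:window},
\[
I_\beta(t)=2\pi\sum_me^{-it\lambda_m}\big\langle(\tilde QWQ)^\vee(\delta t)\,G_mf,\,G_m^*g\big\rangle .
\]
Apply \eqref{e:near}, \eqref{e:far} and Lemma \ref{l:ft} to the diagonal entries $i\varphi\beta\delta\lambda/\tau_j$ and $2\varphi\beta\delta\lambda$ of $W$. This gives, in operator norm,
\[
\check W(t)=t_+^{-1/2}\sum_jw_je^{-itx_j}\Pi_j+O(\eta\rho(t)),\qquad w_j=e^{i\pi/4}\varphi(x_j)\beta(\sigma_j)\sqrt{\delta\sigma_j/2\pi}=O(\eta).
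\]
Since $1/2\le\kappa-1\le1$, Lemma \ref{l:conv} now gives
\[
(\tilde QWQ)^\vee(t)=t_+^{-1/2}\sum_jw_je^{-itx_j}\tilde Q(x_j)\Pi_jQ(x_j)+O(\eta|t|^{1-\kappa}).
\]
We sum over $m$, using \eqref{e:sumwin} and $\eta\mu^{3N}\le T_\mu/\mu$:
\begin{equation}\label{e:I}
I_\beta(t)=\sqrt{2\pi}\,e^{i\pi/4}t_+^{-1/2}\sum_j\beta(\sigma_j)\sigma_j^{1/2}e^{-it\sigma_j}\langle G(\sigma_j)\Pi_jG(\sigma_j)f,g\rangle+O\big(\mu^{-1}T_\mu^\kappa|t|^{1-\kappa}p\big).
\end{equation}
Taking $\kappa=3/2$ and using \eqref{e:dy1}, we also get $|I_\beta(t)|\le C\mu^{-1}T_\mu^{3/2}|t|^{-1/2}p$.

Two integrations by parts give
\begin{equation}\label{e:ibp}
\int e^{-it\lambda}\beta\langle Gf,g\rangle\,d\lambda=\frac{I_\beta(t)}{it}-\frac{I_{\beta'}(t)}{t^2}-\frac1{t^2}\int e^{-it\lambda}\beta''\langle Gf,g\rangle\,d\lambda .
\end{equation}
As $\mu\beta'$ is a symbol, the second term is $O(\mu^{-2}T_\mu^{3/2}|t|^{-5/2}p)$. The third is $O(t^{-2}\mu^{N-1}\|f\|\|g\|)=O(t^{-2}\mu^Np)$. For $|t|\ge1$, both are $O(\mu^{-1}(T_\mu/|t|)^\kappa p)$.

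Finally, Stone's formula says that
\[
\langle\beta(\sqrt H)e^{-it\sqrt H}f,g\rangle=\frac1{\pi i}\int e^{-it\lambda}\lambda\beta(\lambda)\big\langle(G(\lambda)-G(\lambda)^*)f,g\big\rangle\,d\lambda .
\]
Apply \eqref{e:I} and \eqref{e:ibp} with the symbol $\lambda\beta/\mu$. By \eqref{e:Psi}, the main term coming from $G$ is $t^{-3/2}\langle P_\beta^-(t)f,g\rangle$. The term with $G^*$ is the complex conjugate of an integral of the same kind at time $-t<0$, so it contributes only to the remainder. This proves \eqref{e:dy2} with the minus sign. Taking adjoints gives the plus sign.
\end{proof}

\subsection{Necessity of the resolvent bound}

\begin{prop}\label{p:converse}
Let $H$ be a black box operator with finitely many eigenvalues and threshold resonances. Suppose there are $\kappa>1$ and $m\in\mathbb N$ such that, for all $\chi$ and $r_1$,
\[
\|\chi(u-u_e-u_{thr})(t)\|\le Ct^{-\kappa}\|f_2\|_m,\qquad t\ge1,
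\]
whenever $f_1=0$ and $f_2\in\HH^m$ is supported in $r\le r_1$. Then \eqref{e:hyp} holds with $N=2m$.
\end{prop}

\begin{proof}
For $\Im\lambda$ large, $R(\lambda)f_2=\int_0^\infty e^{i\lambda t}u(t)dt$. The transforms of $u_e$ and $u_{thr}$ are finite combinations of the functions $(E-\lambda^2)^{-1}$, $\lambda^{-1}$ and $(\lambda\pm\sigma_j)^{-1/2}$. The rest of $\chi u$ is integrable. Hence $\|\chi R(\lambda)f_2\|\le C\|f_2\|_m$ for $\Re\lambda$ large and $\Im\lambda>0$.

Now let $f\in\HH^k$ be compactly supported, with $\chi_2f=f$. Put $v=\chi_2\Lambda^{-2}f$ and $f'=(\lambda^2+M_0)v+[\partial_r^2,\chi_2]\Lambda^{-2}f$. Then $R(\lambda)f=v+R(\lambda)f'$. The element $f'$ is compactly supported, and $\|f'\|_{k+1}\le C|\lambda|^2\|f\|_k$ by \eqref{e:reg}. Iterate $m$ times, starting from $k=0$.
\end{proof}

\section{Optimality of the remainder}

\subsection{Detecting the interaction of two thresholds}
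The next lemma makes the computation of Section \ref{s:model} rigorous. For $\omega$ as in Theorem \ref{t:generic}, put
\[
\tilde\omega(\delta)=\delta+\int_\delta^\infty\min(1,s^{-2})\,\omega(s/\delta)\,ds .
\]
Then $\tilde\omega(\delta)\to0$ as $\delta\to0$. If $\omega(t)=t^{-\epsilon}$ with $0<\epsilon<1$, then $\tilde\omega(\delta)=O(\delta^\epsilon)$.

\begin{lemma}\label{l:test}
Let $\nu\ge1$, $0<\nu\delta\le1$ and $0<d\le1$. Suppose that $|v(t)|\le A$ for $0<t\le1$, and that
\[
\Big|v(t)-t^{-3/2}\sum_y\beta_ye^{-ity}\Big|\le At^{-2}\omega(t)\quad\text{for }t\ge1,\qquad\sum_y|\beta_y|\le A .
\]
Here each real frequency $y$ is $\nu$, or $\nu+\delta$, or at distance at least $d$ from $[\nu,\nu+\delta]$. Suppose also that on this interval $F(\lambda)=\int_0^\infty e^{i\lambda t}v(t)dt$ satisfies, with the notation \eqref{e:twotau},
\begin{equation}\label{e:form}
|F(\lambda)-(c_0+c_1\tau+c_2\tau'+c_3\lambda^2+c\,\tau\tau')|\le A'(\nu\delta)^{3/2},\qquad|c_1|,|c_2|,|c_3|,|c|\le A' .
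\end{equation}
Then $|c|\le C\big(A'(\nu\delta)^{1/2}+Ad^{-3/2}\tilde\omega(\delta)\big)$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
By linear independence, there is $\varphi\in C_c^\infty((0,1))$ orthogonal to $1$, $x$, $\sqrt x$ and $\sqrt{1-x}$, with $\int\varphi(x)\sqrt{x(1-x)}\,dx=1$. We compute $S=\int\varphi(x)F(\nu+\delta x)dx$ in two ways.

At $\lambda=\nu+\delta x$ we have $\tau=\sqrt{2\nu\delta x}\,(1+O(\delta))$ and $\tau'=i\sqrt{2\nu\delta(1-x)}\,(1+O(\delta))$. So \eqref{e:form} gives
\[
S=2i\nu\delta c+O\big(A'(\nu\delta)^{3/2}\big).
\]

On the other hand, $S=\int_0^\infty\hat\varphi(\delta t)e^{i\nu t}v(t)dt$, where $\hat\varphi(s)=\int e^{isx}\varphi(x)dx=O(\min(s^2,1))$. Subtract the series from $v$ on all of $(0,\infty)$. The difference contributes $O(A\delta^2)$ from $t\le1$ and $O(A\delta\tilde\omega(\delta))$ from $t\ge1$. The integral $\int_0^\infty(e^{i\xi t}-1)t^{-3/2}dt$ is a constant multiple of $(\xi+i0)^{1/2}$. So the term with frequency $y$ contributes a constant multiple of
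\[
\beta_y\int\varphi(x)(\nu+\delta x-y+i0)^{1/2}dx .
\]
This vanishes for $y=\nu$ and $y=\nu+\delta$. For the other $y$ it is $O(|\beta_y|\delta^2d^{-3/2})$, by Taylor's formula. Comparing the two evaluations proves the lemma.
\end{proof}

\subsection{The proof of Theorem \ref{t:dich}}
The implication (i)$\Rightarrow$(ii) was quoted in Section \ref{s:bb}. By uniqueness of the coefficients, (ii) gives $\chi u_r=O(t^{-5/2})$, and hence (iii).

Suppose (i) fails. Then there is a sequence of disjoint pairs of thresholds $\nu,\nu+\delta$, with $\nu\to\infty$ and $\delta=O(\nu^{-n})$ for every $n$. For each pair choose corresponding unit eigenvectors $\phi,\phi'$ of $H_Y$, and put
\[
B=2I+\sum_{\text{pairs}}(\phi\otimes\phi'+\phi'\otimes\phi).
\]
Since $\Re(B-i\tau)\ge B\ge1$, the operator $H_B$ satisfies \eqref{e:hyp} with $N=0$, and it has no eigenvalues or threshold resonances.

Suppose (iii) holds for $H_B$, with $\chi=1$ on $[0,1]$ and $f_1=0$. The smooth $f_2$ supported in $r\le1$ form a Fr\'echet space. It is then the union of the closed, convex, symmetric sets
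\[
\Big\{f_2:\ \sup_{t\ge1}t^{2+1/k}\|\chi u_r(t)\|\le k\Big\},\qquad k\ge2 .
\]
By Baire's theorem one of these is a neighborhood of $0$. So there are $\epsilon\in(0,1)$ and $m\ge1$ with $\|\chi u_r(t)\|\le Ct^{-2-\epsilon}\|f_2\|_m$ for all such $f_2$.

Take a real $\zeta\in C_c^\infty((0,1))$ with $\int\zeta\,dr=1$ and $\int r\zeta\,dr=0$. For a given pair put $f_2=\zeta\phi$ and $v(t)=\langle u(t),\zeta\phi'\rangle$. The solution stays in the two modes $\phi,\phi'$, so only the frequencies $\pm\nu$ and $\pm(\nu+\delta)$ occur in $u_{tail}$. The first hypothesis of Lemma \ref{l:test} holds with $A=C\nu^m$, $d=1$ and $\omega=t^{-\epsilon}$. By \eqref{e:robin},
\[
F(\lambda)=-\frac{\hat\zeta(\tau)\hat\zeta(\tau')}{(2-i\tau)(2-i\tau')-1},\qquad\hat\zeta(\tau)=\int e^{i\tau r}\zeta(r)\,dr=1+O(\tau^2).
\]
This is a holomorphic function of $(\tau,\tau')$ near $0$ which does not depend on the pair. The coefficient of $\tau\tau'$ in its Taylor series is $5/27$. Lemma \ref{l:test} gives $5/27\le C(\nu\delta)^{1/2}+C\nu^m\delta^\epsilon$, and the right side tends to $0$. This contradiction completes the proof. \qed

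\subsection{The proof of Theorem \ref{t:generic}}
On $X_h$ take $r=|x|-1$ and $a=1$, and put $\Omega_h=X_h\cap\{|x|<2\}$. The thresholds are the positive multiples of $\pi/h(1)$ and of $\pi/h(-1)$.

\begin{lemma}\label{l:cont}
After pulling back by $(x,y)\mapsto(x,h(x)y)$, the operator $G(\lambda)$ is norm continuous in $(h,\lambda)\in\W\times(0,\infty)$. It is smooth in $\epsilon$ along $h+\epsilon k$, for $k\in C_c^\infty((-1,1))$.
\end{lemma}

\begin{proof}
Let $\mathcal V\subset H^1(\Omega_h)$ consist of the functions vanishing on the two walls. For $\Im\lambda>0$, the restriction $v$ of $R(\lambda)J^*f$ to $\Omega_h$ solves
\begin{equation}\label{e:var}
q(v,w):=\int_{\Omega_h}(\nabla v\cdot\nabla\bar w-\lambda^2v\bar w)-i\langle\tau(\lambda)v(a),w(a)\rangle=\langle f,Jw\rangle,\qquad w\in\mathcal V .
\end{equation}
Since $\Re(-i\tau)\ge0$, the bounded form $q$ is coercive modulo a compact form. So it defines a Fredholm operator $\mathcal V\to\mathcal V^*$ of index zero. As $G$ has no real poles, we can pass to real $\lambda$ in \eqref{e:var}. The range of this operator therefore contains the dense range of $J^*$, and the operator is invertible. After the pull-back, $\mathcal V$ is a fixed space, and $q$ has the stated continuity and smoothness in norm. Hence so does its inverse.
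\end{proof}

Suppose $h(1)/h(-1)$ is rational. Then some $\nu_0\ge2$ is a threshold of both ends. Let $\phi_\pm$ be the corresponding real unit eigenfunctions, and let $v_\pm$ solve \eqref{e:var} with $\lambda=\nu_0$ and $f=\phi_\pm$. By the symmetry of $q$,
\[
S:=\langle v_-(a),\phi_+\rangle=\langle v_+(a),\phi_-\rangle,\qquad\langle G(\nu_0)f,\phi_\pm\rangle=\int fv_\pm\quad\text{for }f\in\HH_a .
\]
The functions $v_\pm$ are real analytic in $\Omega_h$. By \eqref{e:var}, no nontrivial linear combination of them vanishes on $\Omega_h$, and hence none vanishes on an open subset.

\begin{lemma}\label{l:couple}
For a dense set of $h\in\W$, there is a common threshold $\nu_0\ge2$ with $S\ne0$.
\end{lemma}

\begin{proof}
We can make $h(1)/h(-1)$ rational by adding to $h$ a small multiple of a smooth nondecreasing function which is $0$ for $x\le0$ and $1$ for $x\ge1$. Fix $\nu_0$, and an open interval $I$ on which $xh'(x)>0$. For $k\in C_c^\infty(I;\R)$ and small $\epsilon$, the profile $h+\epsilon k$ lies in $\W$ and has the same ends.

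The $\epsilon$ derivative of $v_-$ at $\epsilon=0$ solves the homogeneous problem, with boundary value $-k\partial_yv_-$ on the upper wall. Green's formula against $v_+$ gives Hadamard's formula
\[
\frac{dS}{d\epsilon}\Big|_{\epsilon=0}=\int_Ik(x)\,(\partial_nv_-\,\partial_nv_+)(x,h(x))\,dx .
\]
If this were zero for every $k$, one of $v_\pm$ would have vanishing Cauchy data on an arc of the wall. It would then vanish identically, by unique continuation, which is impossible. So for some $k$ we have $S\ne0$ for all small $\epsilon\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
Let $\W_n$ be the set of $h$ such that, for $f_1=0$, all smooth $f_2$ supported in $K$, all $g\in L^2(K)$ and all $t\ge1$,
\[
\sum_{l,\pm}|\langle b_{l,\pm},g\rangle|\le n\|f_2\|_{C^n}\|g\|,\qquad\|u_r(t)\|_{L^2(K)}\le nt^{-2}\omega(t)\|f_2\|_{C^n}.
\]
If the conclusion of the theorem fails for $h$, then $h$ lies in some $\W_n$, by \eqref{e:coef} and the Banach--Steinhaus theorem. It is therefore enough to show that each $\W_n$ is nowhere dense.

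Let $h_0$ be as in Lemma \ref{l:couple}. Choose smooth $f_2$ and $g$ supported in $K$ with
\[
\int f_2v_-=1,\qquad\int f_2v_+=0,\qquad\int\bar gv_+=1 .
\]
For $h$ near $h_0$, the threshold $\nu_0$ splits into $\nu$ and $\nu+\delta$, where $\delta=\delta(h)\ge0$. The other thresholds stay a fixed distance $d$ away. Let $\Pi,\Pi'$ be the projections onto the two modes. For $\lambda\in[\nu,\nu+\delta]$,
\[
D:=V(\lambda)-V(\nu)=i\tau\Pi+i(\tau'-\tau'(\nu))\Pi'+(\lambda^2-\nu^2)D_2+O(\delta^2),
\]
where $D_2$ is bounded and independent of $\lambda$. Write $G=G(\nu)$. Iterating \eqref{e:id} gives
\[
G(\lambda)=G+GDG+GDGDG+O(\delta^{3/2}).
\]
By Lemma \ref{l:cont}, all these bounds are uniform for $h$ near $h_0$. Thus $F(\lambda)=\langle G(\lambda)f_2,g\rangle$, which is the transform of $\langle u(t),g\rangle$, satisfies \eqref{e:form} with $A'$ independent of $h$ and with
\[
c=c(h)=-\langle G(\Pi G\Pi'+\Pi'G\Pi)Gf_2,g\rangle .
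\]
As $h\to h_0$ we have $\delta(h)\to0$ and $c(h)\to-S\ne0$.

If $h\in\W_n$ and $\delta(h)>0$, then Lemma \ref{l:test} gives $|c(h)|\le C(\delta^{1/2}+\tilde\omega(\delta))$, with $C$ independent of $h$. So in a small neighborhood of $h_0$, the open set $\{\delta(h)>0\}$ does not meet $\W_n$. This open set accumulates at $h_0$, as we see by increasing $h(1)$. Since such $h_0$ are dense, $\W_n$ is nowhere dense.

The last assertion of the theorem is the case $\omega(t)=t^{-1/4}$.
\end{proof}

\section{Optimality of the loss of derivatives}\label{s:loss}

\begin{thm}\label{t:loss}
For each $N\ge0$ there is a black box operator satisfying \eqref{e:hyp}, with no eigenvalues or threshold resonances, and there are $r_1$ and $\chi$, such that \eqref{e:rem} is false whenever $3/2\le\kappa\le2$ and $s<\kappa(2N+1)$.
\end{thm}

\subsection{Reduction to a revival}
Fix $\zeta\in C_c^\infty((0,\infty))$ with $\|\zeta\|=1$ and $\|\zeta-\sqrt2e^{-r}\|\le1/50$. Fix $\chi$ with $\chi\zeta=\zeta$. For a sequence $\mu\to\infty$ we will find times $T=\mu^{2N+1-o(1)}$, real $\theta$, and data $f=\zeta(r)g$ with $g\in\HH_Y$, such that
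\begin{gather}
\|f\|=1+o(1),\qquad\|f\|_s\le C_s\mu^s\ \ (s\ge0),\qquad\|(1-\mu H^{-1/2})f\|=o(1),\label{e:rev1}\\
\|e^{-iT\sqrt H}f-e^{i\theta}f\|\le1/20.\label{e:rev2}
\end{gather}
Moreover, $f$ will lie in a direct summand of $H$ whose thresholds belong to $(2\pi/T)\Z$.

This suffices. The solution with data $(f,-i\mu f)$ is $u=e^{-it\sqrt H}f+o(1)$. So $\|\chi u(T)\|\le1+o(1)$ and $\|\chi u(2T)\|\ge0.9-o(1)$. But $t^{3/2}u_{tail}(t)$ is $T$-periodic, and hence
\[
\|2^{3/2}\chi u_r(2T)-\chi u_r(T)\|=\|2^{3/2}\chi u(2T)-\chi u(T)\|\ge1 .
\]
If \eqref{e:rem} holds with some $s\ge1$, it follows that $T^\kappa\le C\mu^s$, and so $s\ge\kappa(2N+1)$.

For $N=0$, take the Dirichlet Laplacian on $(0,\infty)\times\R/2\pi\Z$, and $f=\zeta(r)e^{i\mu y}/\sqrt{2\pi}$ with $\mu\in\mathbb N$. Then $\|(\sqrt H-\mu)f\|\le C/\mu$. So we can take $T\in2\pi\mathbb N$ comparable to a small multiple of $\mu$.

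\subsection{The operator for $N>0$}
We take $H=\bigoplus_\mu H_\mu$, where $\mu$ runs over the large powers of $2$ and each $H_\mu$ is a Robin operator. Put
\[
\eta=\mu^{-N},\qquad L=\mu^{2N}(\log\mu)^{-6}+O(\mu^{-2}),\qquad T=2\mu L,
\]
with $L$ adjusted so that $\mu\in\Gamma:=(2\pi/T)\Z$. On $\R/L\Z$ let
\[
\ell(y)=\big(1+L(\log L)^{-2}\sin^2(\pi y/L)\big)^{1/2}.
\]
Direct computation gives
\begin{equation}\label{e:ell}
|\ell^{(k)}|\le\frac{C_k\ell^{1-k}}{(\sqrt L\log L)^k},\qquad\int_0^L\frac{dy}\ell\le C\sqrt L(\log L)^2,\qquad\int_0^L\frac{dy}{\ell^2}\le C\sqrt L\log L .
\end{equation}

Let $\Pi$ be the projection onto the span $\mathcal E$ of the functions $e^{i\xi y}$ with $\xi\in(2\pi/L)\Z$ and $|\xi|\le\mu$. Let $\alpha_1(\xi)$ and $\alpha_2(\xi)$ be points of $\Gamma$ nearest to $\sqrt{\mu^2+\xi}$ and $\sqrt{\mu^2+\xi-11}$. Then $10\le\alpha_1^2-\alpha_2^2\le12$. Since $\mu+\xi/2\mu\in\Gamma$, we also have
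\begin{equation}\label{e:round}
|\alpha_1^2-\mu^2-\xi|\le C\min(1/L,\ \xi^2/\mu^2)\le C|\xi|/(\mu\sqrt L).
\end{equation}
With $D_y=-i\partial_y$, define $H_\mu$ by the following operators on $\mathcal E\oplus\mathcal E$:
\[
H_Y=\begin{pmatrix}\alpha_1(D_y)^2&0\\0&\alpha_2(D_y)^2\end{pmatrix},\qquad B=\begin{pmatrix}-\Pi\ell^{-1}\Pi&\sqrt\eta\\\sqrt\eta&1\end{pmatrix}.
\]
All its thresholds lie in $\Gamma$. The second copy of $\mathcal E$ serves as a weak damping.

\begin{lemma}\label{l:damp}
For all real $\lambda^2$, the matrix $(B-i\tau)^{-1}$ has norm $O(1/\eta)$, and its lower right block has norm $O(1)$. If $\lambda^2\le\mu^2/2$, the whole matrix has norm $O(1)$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_{(1)}\oplus\tau_{(2)}$. We have $\|(1-i\tau_{(2)})^{-1}\|\le1$, and the Schur complement is
\[
\Sigma=-\Pi\ell^{-1}\Pi-i\tau_{(1)}-\eta(1-i\tau_{(2)})^{-1}.
\]
It satisfies
\[
\Re\Sigma\ge-2+\Im\tau_{(1)},\qquad-\Im\Sigma=\Re\tau_{(1)}+\eta\,|1-i\tau_{(2)}|^{-2}\Re\tau_{(2)}\ge0 .
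\]
The right sides are diagonal in $\xi$. Where $\lambda^2-\alpha_1^2\le-9$, the first is at least $1$. Elsewhere the second is at least $\eta/4$, since either $\tau_{(1)}\ge1$ or $1\le\tau_{(2)}\le\sqrt{13}$. Thus $\Re\Sigma-(12/\eta)\Im\Sigma\ge1$, and $\|\Sigma^{-1}\|\le13/\eta$. If $\lambda^2\le\mu^2/2$, then $\Re\Sigma\ge1$. The block inversion formula gives the claims.
\end{proof}

By \eqref{e:robin}, $H$ satisfies \eqref{e:hyp} and has no eigenvalues or threshold resonances. Also, $(B-i\tau)^{-1}$ is the resolvent of $H_\mu$ composed on both sides with the trace at $r=0$. So Stone's formula and \eqref{e:kato} show that $(v_1,v_2)=e^{-itH_\mu}v$ obeys
\begin{equation}\label{e:bdry}
\int_\R\big(\eta\|v_1|_{r=0}\|^2+\|v_2|_{r=0}\|^2\big)dt\le C\|v\|^2 .
\end{equation}

\subsection{The revival}
We construct a wave bound to $r=0$ which travels once around the circle, swelling to size $\ell$ and shrinking again. For $y\in\R$ put
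\[
U(y,r)=\sqrt{2/\ell}\,\exp\Big(-\frac r\ell+\frac{i\ell'r^2}{4\ell}+i\vartheta(y)\Big),\qquad\vartheta(y)=\int_0^y\ell^{-2}.
\]
Then $\|U(y,\cdot)\|=1$, and
\[
i\partial_yU+\partial_r^2U=-\frac{\ell''r^2}{4\ell}U,\qquad\partial_rU(y,0)=-\ell^{-1}U(y,0),\qquad U(y+L,r)=e^{i\theta}U(y,r),
\]
where $\theta=\vartheta(L)$. Let $w(y)=L^{-1/4}w_0(y/\sqrt L)$, with $w_0\in C_c^\infty((-1,1))$ of norm $1$. Let $z(t)$ be the $L$-periodization in $y$ of $w(y-t)U(y,r)$. Then $\|z(t)\|=1$ and $z(L)=e^{i\theta}z(0)$.

By \eqref{e:ell}, $\ell(y)$ is comparable to $\ell(t)$ on the support of $w(y-t)$, and
\begin{gather*}
\|(i\partial_t-D_y+\partial_r^2)z\|\le\frac C{L(\log L)^2},\qquad\|D_yz\|\le C\big(L^{-1/2}+\ell(t)^{-2}\big),\\
\|z|_{r=0}\|^2\le C/\ell(t),\qquad\|D_y^kz|_{r=0}\|\le C_k .
\end{gather*}
Put $Z=(\Pi z,0)$. Its errors in the equation and in the boundary condition are
\[
E=(i\partial_t+\partial_r^2-H_Y+\mu^2)Z,\qquad(e_1,e_2)=(\partial_rZ-BZ)|_{r=0}=-\big(\Pi\ell^{-1}(1-\Pi)z,\ \sqrt\eta\,\Pi z\big)\big|_{r=0}.
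\]
The bounds just listed, with \eqref{e:ell} and \eqref{e:round}, give
\[
\int_0^L\|E\|dt\le\frac C{(\log L)^2}+\frac{C\log L}\mu,\qquad\|e_1\|\le C_k\mu^{-k},\qquad\int_0^L\|e_2\|^2dt\le C\eta\sqrt L(\log L)^2\le\frac C{\log\mu}.
\]
If $v(t)=e^{-it(H_\mu-\mu^2)}v(0)$ with $v(0)$ in the domain of $H_\mu$, then Green's formula gives
\[
i\frac d{dt}\langle Z,v\rangle=\langle E,v\rangle+\langle(e_1,e_2),v|_{r=0}\rangle .
\]
Integrating and using \eqref{e:bdry}, we obtain
\begin{equation}\label{e:approx}
\sup_{0\le t\le L}\|e^{-it(H_\mu-\mu^2)}Z(0)-Z(t)\|=o(1).
\end{equation}

It remains to pass from $H_\mu$ to $\sqrt{H_\mu}$. We have $\|Z(t)-Z(0)\|\le Ct/\sqrt L$. Averaging \eqref{e:approx} over $0\le t\le\mu^{-1/4}\sqrt L$ therefore shows that, up to $o(1)$, the vector $Z(0)$ has spectrum in $|H_\mu-\mu^2|\le\sqrt{\mu/L}$. On that set,
\[
T(\sqrt{H_\mu}-\mu)=L(H_\mu-\mu^2)+O(1/\mu).
\]
Since $T\mu\in2\pi\Z$, the case $t=L$ of \eqref{e:approx} gives $e^{-iT\sqrt{H_\mu}}Z(0)=e^{i\theta}Z(0)+o(1)$.

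Finally let $f=(\zeta\,\Pi(we^{i\vartheta}),0)$, with $we^{i\vartheta}$ periodized. On the support of $w$ we have $\ell\to1$ and $\ell'\to0$. So $\|f-Z(0)\|\le1/50+o(1)$, which proves \eqref{e:rev2}. The bounds \eqref{e:rev1} follow from $\|D_y(we^{i\vartheta})\|\le C$, $H_Y=\mu^2+O(\mu)$ and $H_\mu\ge\mu^2/2$. This proves Theorem \ref{t:loss}. \qed

\appendix
\section{Fourier transforms of square root singularities}

For a compactly supported, integrable, operator-valued function $F$ on $\R$, put
\[
\check F(t)=\frac1{2\pi}\int e^{-itx}F(x)\,dx,\qquad\|F\|_\A=\sup_t\langle t\rangle^{3/2}\|\check F(t)\|,\qquad\rho(t)=\min(|t|^{-1/2},|t|^{-3/2}).
\]
The convolution of $\langle t\rangle^{-3/2}$ with itself, or with $\rho$, is $O(\langle t\rangle^{-3/2})$. In particular $\|F_1F_2\|_\A\le C\|F_1\|_\A\|F_2\|_\A$. We also need
\[
K_p(t)=\int\big|(t-s)_+^{-1/2}-t_+^{-1/2}\big|\langle s\rangle^{-p}ds,\qquad p>1 .
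\]
For $|t|\le1$ this is $O(|t|^{-1/2})$. For $|t|\ge1$, the region $|s|\ge|t|/2$ contributes $O(|t|^{1/2-p})$. The rest is at most $C|t|^{-3/2}\int_{|s|\le|t|/2}|s|\langle s\rangle^{-p}ds$. Hence
\begin{equation}\label{e:K}
K_3(t)\le C\rho(t),\qquad K_{3/2}(t)\le C\min(|t|^{-1/2},|t|^{-1}).
\end{equation}

\begin{lemma}\label{l:ft}
Let $\varphi\in C_c^\infty((-2,2))$ and $|y|\le4$. Then
\[
\big(\varphi(x)(x-y+i0)^{-1/2}\big)^\vee(t)=\frac{e^{-i\pi/4}}{\sqrt\pi}\varphi(y)\,t_+^{-1/2}e^{-ity}+O(\rho(t)),\qquad\|\varphi(x)(x-y+i0)^{1/2}\|_\A\le C .
\]
The constants depend only on $\|\varphi\|_{C^3}$.
\end{lemma}

\begin{proof}
We have $(x+i0)^{-1/2}=\pi^{-1/2}e^{-i\pi/4}\int_0^\infty e^{itx}t^{-1/2}dt$ as distributions. So the first transform equals
\[
\pi^{-1/2}e^{-i\pi/4}\int\check\varphi(s)(t-s)_+^{-1/2}e^{-i(t-s)y}ds .
\]
Replacing $(t-s)_+^{-1/2}$ by $t_+^{-1/2}$ gives the main term, with error $O(K_3(t))$. For the second claim, apply the first to $(x-y)\varphi(x)$ when $|t|\ge1$, and use the trivial bound when $|t|\le1$.
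\end{proof}

\begin{lemma}\label{l:conv}
Let $\Pi_j$ be finitely many mutually orthogonal projections, and let $x_j\in\R$ and $|w_j|\le\eta$. Suppose that $\|Q\|_\A,\|\tilde Q\|_\A\le C$, and that
\[
\check W(t)=t_+^{-1/2}\sum_jw_je^{-itx_j}\Pi_j+O(\eta\rho(t)).
\]
Then, with a constant independent of the number of projections,
\[
(\tilde QWQ)^\vee(t)=t_+^{-1/2}\sum_jw_je^{-itx_j}\tilde Q(x_j)\Pi_jQ(x_j)+O\big(\eta\min(|t|^{-1/2},|t|^{-1})\big).
\]
\end{lemma}

\begin{proof}
Put $\Omega(t)=\sum_jw_je^{-itx_j}\Pi_j$, so that $\|\Omega(t)\|\le\eta$. The error in $\check W$ contributes $O(\eta\langle t\rangle^{-3/2})$ to the triple convolution. The rest is
\[
\iint(t-s-s')_+^{-1/2}\,\tilde Q^\vee(s)\,\Omega(t-s-s')\,\check Q(s')\,ds\,ds' .
\]
Replacing $(t-s-s')_+^{-1/2}$ by $t_+^{-1/2}$ gives exactly the stated sum. The error is $O(\eta K_{3/2}(t))$, and \eqref{e:K} finishes the proof.
\end{proof}

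\end{document}
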